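\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\newtheorem{fact}{Fact}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\good}{{\mathfrak g}}
\newcommand{\bad}{{\mathfrak b}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lead}{lead}

\begin{document}
\title{Silenced Crowds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayesian agents each receive one private signal and then repeatedly observe their neighbors' best guesses. On large undirected networks they are known to learn the state with probability tending to one, but the rate has been open. We show that it can be far from exponential. With bounded or normal signals, there are trees with $n$ agents on which everybody settles on the wrong action with probability at least $\exp(-(\log n)^C)$. For normal signals this is sharp up to the value of $C$. When log-likelihood ratios have power tails, we find the worst-case error exponent up to a constant factor. The cause is a hierarchy of cascades, each of which silences part of the network until a stronger one arrives.

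\medskip
{\bf JEL}: D83, D85.
\end{abstract}

\maketitle

\section{Introduction}

How much of what a society knows ends up in what it does? A jury of $n$ people who pool their independent signals errs with probability exponentially small in $n$. The same holds if they see only each other's repeated votes \citep{MT}. Much less is understood when each person sees only her neighbors.

We consider the model of \citet{GK}, with a binary state and conditionally independent signals. Every agent receives one signal at the start. In each period she takes the action that she thinks more likely to match the state, and she observes the actions of her neighbors. \citet{MST11,MST14} proved that if the network is connected and undirected and private beliefs are non-atomic, then all agents learn the state with a probability that tends to one, uniformly over networks of size $n$. Their proof uses compactness and gives no rate. They posed the problem of finding one \citep[\S1.4]{MST11}.

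Our main result is that the rate can be very slow. If signals are bounded or normal, there are trees with $n$ agents on which all agents end up taking the wrong action forever with probability at least
\[
\exp\big(-(\log n)^C\big)
\]
(Theorem~\ref{thm:hier}). Such a society holds $n$ signals and talks for an unlimited time. Yet it decides less accurately than one person who sees a polylogarithmic number of those signals.

For general signals, the worst-case rate is governed by the number of agents whose own signal is extreme. Let $x_n$ be the point at which about $x_n$ of the $n$ agents have a private log-likelihood ratio larger than $x_n$ in absolute value. Under mild conditions, the worst-case error exponent is $x_n$ up to a polylogarithmic factor, and up to a constant factor if $x_n$ grows like a power of $n$ (Theorems~\ref{thm:hier}--\ref{thm:upper}). For normal signals the exponent is thus $(\log n)^{\Theta(1)}$. If the log-likelihood ratio has tails of order $x^{-\alpha}$ with $\alpha>1$, it is $\Theta(n^{1/(1+\alpha)})$. For bounded signals we prove only the negative half: the exponent is at most polylogarithmic, and we do not bound how fast it must diverge.

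The failure comes from a race. A well-connected agent becomes accurate early, and her opinion spreads by imitation. Those who adopt it stop revealing anything else. If it reaches each junction of the network before the evidence behind that junction has been assembled, then the evidence is never assembled. Distant agents have a long time to confer, so one such agent cannot keep them all quiet. We show that a hierarchy can. Small hubs silence their surroundings until a larger hub takes over. Each added level multiplies the size of the largest hub by a constant and roughly squares the population.

To prove this we adapt the key idea of \citet{HMST}. They bound the probability of a mistake from below by the probability of \emph{rational groupthink}, the event that all agents follow one fixed, wrong course of play. Once the course is fixed, whether an agent keeps to it depends only on her own signals, so the event can be analyzed without solving for beliefs. We fix a course of play for the hubs, with switches at prescribed times. Whether a hub keeps to it then depends only on nearby signals. We estimate these local events by comparing them with a world in which the prescribed action is correct. No posterior is ever computed.\footnote{Computing posteriors in this model is PSPACE-hard in general \citep{HJMR}.}

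\subsection*{Related Literature}
The closest papers are \citet{MST11,MST14}. Besides the qualitative theorem above, they show that learning can fail on directed networks, using the royal family of \citet{BG}: a small group that everybody observes. \citet{MST15} show that it can fail on an undirected network with forward-looking agents, where a ``mad king'' enforces silence by a threat. Our networks are undirected and our agents are myopic, so learning cannot fail outright. The question is how close to failure it can come. We know of no earlier example in this setting, with non-atomic beliefs, whose error is shown not to be exponentially small. Our positive result, Theorem~\ref{thm:upper}, is a quantitative form of the argument that unbounded signals turn agreement into learning \citep{MST11,MMST}. We claim no novelty for its idea.

\citet{HMST} study a fixed group that receives fresh signals in every period, and ask how fast mistakes vanish over time. \citet{HST} extend their bound to networks, and \citet{Brandl} extends it to arbitrary strategies. \citet{Liu} and \citet{Ros} show that, with symmetric signals, such agents learn faster than they would alone. We have a single signal per agent, and study the final outcome as the group grows. From \citet{HST} and \citet{Brandl} we take the observation that very accurate actions cannot also be responsive to private signals.

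Replacing an agent by a fixed sequence of actions, unnoticed by the others, is the dynamic cavity method, which \citet{KT} applied to Bayesian learning on regular trees. Slow aggregation is also known when information flows one way. \citet{KM} obtain stretched-exponential error for messages passed up a regular tree, and \citet{DH} exhibit large losses in sequential learning on networks. In our setting information can flow in both directions along every link, forever.

\section{Leading Example: A Capital and Its Towns}

This section is informal, and the proofs do not rely on it. Farmers must decide each season whether to plant a new crop. Each has run one small trial, whose informativeness is bounded. One farmer, in the capital, is watched by $d$ local farmers and watches them in turn. There are also $cd$ towns, for a small constant $c$. Each town has a central farmer with $cd$ local contacts, and is linked to the capital through one go-between. The population $n$ is of order $d^2$.

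In the first season everybody follows her own trial. In the second, the farmer in the capital acts on about $d$ pieces of evidence, and each town's central farmer acts on about $cd$. Taken together, the towns know far more than the capital.

In the third season each go-between has heard from both ends. She sides with the capital, since one town is the weaker source. Her town's verdict therefore never reaches the capital. The central farmer gives in one season later, and her contacts follow. Nobody ever compares two towns. A mistake in the capital, which has probability $\e^{-O(d)}=\e^{-O(\sqrt n)}$, becomes everybody's mistake.

To fit in more towns, the roads from the capital must fork. A farmer at a fork $r$ steps from the capital hears its opinion only after about $r$ seasons. By then she may have heard from everybody up to $r$ steps further out. Forks must therefore be rare, unless something keeps the people near them quiet in the meantime. In our main construction this is done by smaller regional capitals.

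\section{Setup}

There is a set $V$ of $n$ agents, who are the vertices of a connected undirected graph. The graph is common knowledge. We write $\dist(i,j)$ for the graph distance. Periods are $t=1,2,\ldots$.

\subsection{States and Signals}

The state $\Theta\in\{\bad,\good\}$ takes each value with probability $1/2$. We write $\PP_\theta$ and $\EE_\theta$ for probability and expectation given $\Theta=\theta$. Before period $1$, agent $i$ receives a signal $s^i$. Given the state, signals are i.i.d.\ with law $\mu_\Theta$. The laws $\mu_\good$ and $\mu_\bad$ are distinct and mutually absolutely continuous. Let
\[
\ell^i=\log\frac{\mathrm d\mu_\good}{\mathrm d\mu_\bad}(s^i),
\]
and let $\ell$ denote a generic copy. We assume throughout that
\[
M:=\max_\theta\EE_\theta|\ell|<\infty .
\]
We set $\kappa=\gamma^2/2$, where $\gamma\in(0,1)$ is the total variation distance between $\mu_\good$ and $\mu_\bad$. Constants may depend on $(\mu_\good,\mu_\bad)$.

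Beliefs are \emph{non-atomic} if the law of $\ell$ has no atoms. Signals are \emph{balanced} if there is a $\beta\in(0,1]$ such that, for all $x\ge1$, each of $\PP_\good[\ell>x]$ and $\PP_\bad[\ell<-x]$ is at least $\beta$ times the other. Signals that treat the two states symmetrically are balanced. We use these two conditions only where we say so.

The strength of the extreme signals is measured by
\[
x_n=\min\Big\{x\ge1:\ n\cdot\max_\theta\PP_\theta[|\ell|>x]\le x\Big\}.
\]
The minimum exists because tails are right-continuous. By Markov's inequality,
\begin{equation}\label{eq:xn}
x_n\le\max\{1,\sqrt{Mn}\}.
\end{equation}

\subsection{Agents' Behavior and Information}

In period $t$ agent $i$ knows $s^i$ and her neighbors' actions in all earlier periods. She takes an action $a^i_t\in\{\bad,\good\}$ that maximizes the conditional probability of matching $\Theta$. Ties are broken by arbitrary commonly known measurable rules. Hence
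\[
a^i_t=\sigma^i_t\big(s^i,(a^j_\tau)_{j\sim i,\ \tau<t}\big)
\]
for measurable functions $\sigma^i_t$, which we extend arbitrarily to histories of probability zero. In particular, all actions are deterministic functions of the signals.

\section{Results}

Let $\varepsilon_n$ be the supremum, over connected undirected networks with $n$ agents and over tie-breaking rules, of the probability that some agent takes the wrong action infinitely often. We study the \emph{worst-case error exponent}
\[
K_n=\log(1/\varepsilon_n).
\]
One person who sees $m$ signals errs with probability $\e^{-\Theta(m)}$. So $K_n$ is, up to a constant, the number of signals that the worst network puts to use.

\subsection{Benchmark}

An agent's belief is a bounded martingale, so it converges. Let $A^i\subseteq\{\bad,\good\}$ be the set of actions that are optimal at agent $i$'s limit belief. It contains every action that she takes infinitely often.

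\begin{fact}[{\citealp[Theorems 1 and 3]{MST14}}]\label{fact:mst}
Suppose beliefs are non-atomic. Then almost surely all the sets $A^i$ equal one set $A$. Moreover, $\PP[A=\{\Theta\}]\ge q(n)$ for a sequence $q(n)\to1$ that does not depend on the network.
\end{fact}

Thus $K_n\to\infty$. Efficient aggregation would give $K_n=\Theta(n)$.

\subsection{Wrong Consensus on Trees}

Our main result needs neither non-atomic beliefs nor balanced signals.

\begin{thm}\label{thm:hier}
There is a constant $C$ such that, for every large enough $n$, there is a tree with $n$ agents on which, under any tie-breaking rules,
\[
\PP\big[a^i_t\ne\Theta\text{ for all $i$ and all }t\ge(\log n)^2\big]\ge\exp\big(-x_n(\log n)^C\big).
\]
No agent in this tree has more than $x_n(\log n)^C$ neighbors.
\end{thm}

When $x_n$ grows like a power of $n$, the logarithmic factor can be removed.

\begin{thm}\label{thm:one}
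For every $\delta\in(0,1/2)$ there are constants $C_\delta$ and $T_\delta$ such that, for every large enough $n$, there is a tree with $n$ agents on which, under any tie-breaking rules,
\[
\PP\big[a^i_t\ne\Theta\text{ for all $i$ and all }t\ge T_\delta\big]\ge\exp\big(-C_\delta\max\{x_n,n^\delta\}\big).
\]
\end{thm}

Together with \eqref{eq:xn}, this gives $K_n=O(\sqrt n)$. So there is no signal distribution in our class for which all networks attain an exponentially small error.

\subsection{A Matching Guarantee}

In the other direction, a wrong consensus is unlikely if many agents have strong signals against it.

\begin{thm}\label{thm:upper}
If beliefs are non-atomic and signals are balanced, then $K_n\ge\beta x_n/32-\log3$ for every $n$.
\end{thm}

\begin{cor}\label{cor:main}
If beliefs are non-atomic and signals are balanced, then for large $n$
\[
\frac{\beta}{32}\,x_n-\log3\ \le\ K_n\ \le\ x_n(\log n)^C .
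\]
Moreover, for suitable constants $c,C'>0$ and large $n$:
\begin{enumerate}
\item If $\ell$ is bounded, then $K_n\le(\log n)^{C'}$. This needs neither of the two conditions.
\item If signals are normal with a common variance, then $c\sqrt{\log n}\le K_n\le(\log n)^{C'}$.
\item If beliefs are non-atomic, and $\PP_\good[\ell>x]$ and $\PP_\bad[\ell<-x]$ are both of order $x^{-\alpha}$ as $x\to\infty$ for some $\alpha>1$, then $K_n=\Theta(n^{1/(1+\alpha)})$.
\end{enumerate}
\end{cor}

The loss is not forced by the network. Agents willing to use their actions as a code could pass all $n$ first-period actions to everybody, and would then err with exponentially small probability. Myopic agents fail because they imitate an accurate source as soon as they can.

\section{Learning Dynamics}\label{sec:dyn}

This section states the tools and describes the trees. The proofs are in the appendix.

\subsection{Preliminaries}

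The first lemma combines Hoeffding's inequality with the imitation principle of \citet{GK}. It is the only place in the proofs of Theorems~\ref{thm:hier} and~\ref{thm:one} where rationality is used.

\begin{lem}\label{lem:acc}
If agent $h$ has at least $d$ neighbors, then for every agent $i$ and state $\theta$,
\[
\PP_\theta\big[a^i_t\ne\theta\text{ for some }t\ge2+\dist(h,i)\big]\le2\e^{-\kappa d}.
\]
\end{lem}

We will study worlds in which some agents receive signals that are typical of the wrong state. Fix $x$ with $x_n\le x\le n/2$, and let $\nu_\theta$ be $\mu_\theta$ conditioned on $|\ell|\le x$. A \emph{labeling} is a vector $y\in\{\bad,\good\}^V$. Under $\QQ_y$ the signals are independent and $s^i$ has law $\nu_{y_i}$. The agents continue to use the functions $\sigma^i_t$.

The next lemma says that an event which is very unlikely in state $\theta$ stays unlikely if a few agents are labeled against $\theta$.

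\begin{lem}\label{lem:change}
Fix a labeling $y$ and a state $\theta$. Let $D=\{i:y_i\ne\theta\}$ and $Z=\sum_{i\in D}|\ell^i|$. For every event $F$ determined by the signals and every $z\ge0$,
\begin{equation}\label{eq:change}
\QQ_y[F]\le\e^{2x+z}\,\PP_\theta[F]+\QQ_y[Z>z].
\end{equation}
Under $\QQ_y$ each $|\ell^i|$ has mean at most $M$, and for every $R\ge0$,
\begin{equation}\label{eq:tail}
\QQ_y\big[Z>2M|D|+Rx\big]\le\e^{-R}.
\end{equation}
Finally, if $\QQ_y[F]\ge1/2$ then
\begin{equation}\label{eq:back}
\PP_\theta[F]\ge\tfrac14\e^{-2x-4M|D|}.
\end{equation}
\end{lem}

\subsection{Scripts}

A \emph{script} $\pi$ prescribes an action $\pi(i,t)$ for some of the pairs $(i,t)$, which we call \emph{scripted}. Given the signals, define recursively
\[
\hat a^i_t=\sigma^i_t\big(s^i,(\tilde a^j_\tau)_{j\sim i,\ \tau<t}\big),
\qquad
\tilde a^i_t=\begin{cases}\pi(i,t)&\text{if $(i,t)$ is scripted,}\\ \hat a^i_t&\text{otherwise.}\end{cases}
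\]
We call $\hat a^i_t$ the \emph{intended} action. It is what $i$ would choose if the script had been imposed so far without anyone being told. Play \emph{follows} the script in period $t$ if $a^i_t=\pi(i,t)$ for every scripted pair $(i,t)$.

A \emph{route} to $(i,t)$ is a sequence of pairs $(u_1,t_1),\ldots,(u_r,t_r)=(i,t)$ with $r\ge2$, in which consecutive agents are neighbors, periods strictly increase, and all pairs other than the first and the last are unscripted.

\begin{lem}\label{lem:script}
Fix a script.
\begin{enumerate}
\item Play follows the script in all periods before $t$ if and only if intended and prescribed actions agree at all scripted pairs in those periods. In that case $a^i_t=\hat a^i_t$ for all $i$.
\item The intended action $\hat a^i_t$ is determined by $s^i$ and by the first pairs of the routes to $(i,t)$. An unscripted first pair $(u,\tau)$ contributes the signal $s^u$, and a scripted one contributes the action $\pi(u,\tau)$.
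\end{enumerate}
\end{lem}

This is our counterpart of the decomposition of the groupthink event in \citet{HMST}. It writes a global event as an intersection of events about single agents, and these depend only on signals that the script does not block.

\subsection{One Hub}

For Theorem~\ref{thm:one} we use a rooted tree that forks only at depths $1,3,9,\ldots$, with many extra leaves attached to the root. The script tells each agent to take action $\good$ from the period in which the root's second action could first have reached her. We label the root's extra leaves $\good$ and everybody else $\bad$.

Because forks are rare, an agent's intended actions depend on only a few agents labeled $\bad$. We may therefore relabel all the others $\good$ without changing her behavior. The new world is close to state $\good$, in which she takes action $\good$ by Lemma~\ref{lem:acc}. So she takes it in the original world too, although that world is close to state $\bad$.

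\subsection{A Hierarchy of Hubs}\label{sec:hier}

We now construct the tree for Theorem~\ref{thm:hier}. Let $n$ be large, and set $x=x_n$ and
\[
k=\lceil\log_2\log_2(n+1)\rceil,\qquad T=3^k+2,\qquad R=T\log(n+1),
\]
\[
\rho=\max\{2,\lceil32M/\kappa\rceil\},\qquad d_0=\lceil(4M+10)Rx/\kappa\rceil,\qquad d_j=\rho^jd_0 .
\]
Since $2^k<2\log_2(n+1)$, we have
\begin{equation}\label{eq:dk}
T=O\big((\log n)^{\log_23}\big),\qquad d_k=O\big(x_n(\log n)^{1+\log_2(3\rho)}\big).
\end{equation}
By \eqref{eq:xn}, for large $n$ we have $x\le n/2$ and $d_k<n$.

\subsubsection*{The Tree}
Start with the complete binary tree with generations $0,1,\ldots,2^k-1$. Call its vertices \emph{hubs}; there are at least $n$ of them. The root has \emph{rank} $k$. A hub in generation $m\ge1$ has rank $j$, where $2^j$ is the largest power of two that divides $m$. The ranks of successive generations are thus
\[
k,\ 0,\ 1,\ 0,\ 2,\ 0,\ 1,\ 0,\ 3,\ \ldots
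\]
Join each non-root hub of rank $j$ to its parent hub by a path of length $3^j$. Attach $d_j$ leaves, called its \emph{informants}, to each hub of rank $j$.

To have exactly $n$ agents, add the hubs one at a time in order of generation, each with its path and informants. Stop when the next hub does not fit. Fewer than $3^{k-1}+d_{k-1}\le d_k$ agents are left over, and we attach them to the root as further informants. The root then has between $d_k$ and $2d_k$ informants.

\subsubsection*{The Script}
The \emph{superior} $c^+$ of a hub $c$ of generation $m\geq1$ and rank $j$ is its ancestor in generation $m-2^j$. The rank of $c^+$ exceeds $j$. The \emph{chain} of a hub $v$ is the sequence $v,v^+,v^{++},\ldots$, which ends at the root. For $t\ge2$, let $\lead(v,t)$ be the highest-ranked hub in this chain that lies within distance $t-2$ of $v$. Let $\lead(v,\infty)$ be the root.

A labeling $y$ is \emph{admissible} if all informants of each hub $h$ have the same label, which we denote by $y[h]$. Its script $\pi_y$ prescribes
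\begin{itemize}
\item the action $y[\lead(v,t)]$ to each hub $v$ in each period $t\ge2$;
\item the action $y[\mathrm{root}]$ to every other agent in each period $t\ge T$.
\end{itemize}
In words, each hub first follows her own informants, and then defers to higher and higher ranks as their opinions arrive. The set of scripted pairs does not depend on $y$.

\subsubsection*{What a Hub Hears}
Let $N(v)$ consist of the hub $v$, its parent hub and its child hubs. For $t\in\{2,3,\ldots\}\cup\{\infty\}$, let
\[
H(v,t)=\big\{\lead(w,\tau):\ w\in N(v),\ 2\le\tau<\infty,\ \tau+\dist(v,w)\le t\big\}.
\]
Under the script, these are the hubs whose opinions $v$ can have heard by period $t$. The path lengths were chosen so that one of them dominates the rest.

\begin{lem}\label{lem:geom}
Every agent is within distance $T-2$ of the root. For each hub $v$ and each $t$, the set $H(v,t)$ contains $v$ and $\lead(v,t)$, and has at most four hubs of each rank. All its members other than $\lead(v,t)$ have lower rank than $\lead(v,t)$.
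\end{lem}

This lets us repeat the relabeling argument for each hub and each period. Relabeling changes the script far away, so the induction must cover all admissible labelings at once.

\begin{lem}\label{lem:follow}
For every admissible $y$, play follows $\pi_y$ in all periods with $\QQ_y$-probability at least $1/2$.
\end{lem}

Theorem~\ref{thm:hier} follows by labeling the root's informants $\good$ and everybody else $\bad$.

\section{Conclusion}

Mutual observation guarantees that a large society of myopic Bayesians learns, but it guarantees little about how well. With bounded or normal signals, the worst network uses only a polylogarithmic number of its $n$ signals. Several questions remain.

\begin{enumerate}
\item For normal signals, which power of $\log n$ is the right one? Our bounds do not decide whether the worst-case error is smaller than $1/n$.
\item For bounded signals with non-atomic beliefs, is $K_n\ge(\log n)^c$ for some $c>0$? We know of no explicit diverging lower bound.
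\item Our hubs have polylogarithmically many neighbors when signals are bounded. Can the same loss occur on networks of bounded degree?
\item What happens with forward-looking agents? Their early actions need not be informative, so Lemma~\ref{lem:acc} can fail.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem[Bala and Goyal(1998)]{BG} V.~Bala and S.~Goyal. Learning from neighbours. \emph{Review of Economic Studies}, 65(3):595--621, 1998.
\bibitem[Brandl(2025)]{Brandl} F.~Brandl. The social learning barrier. arXiv:2504.12136, 2025.
\bibitem[Dasaratha and He(2019)]{DH} K.~Dasaratha and K.~He. Aggregative efficiency of Bayesian learning in networks. arXiv:1911.10116, 2019.
\bibitem[Gale and Kariv(2003)]{GK} D.~Gale and S.~Kariv. Bayesian learning in social networks. \emph{Games and Economic Behavior}, 45(2):329--346, 2003.
\bibitem[Harel et~al.(2021)]{HMST} M.~Harel, E.~Mossel, P.~Strack and O.~Tamuz. Rational groupthink. \emph{Quarterly Journal of Economics}, 136(1):621--668, 2021. arXiv:1412.7172.
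\bibitem[H\k{a}z{\l}a et~al.(2018)]{HJMR} J.~H\k{a}z{\l}a, A.~Jadbabaie, E.~Mossel and M.~A.~Rahimian. Reasoning in Bayesian opinion exchange networks is PSPACE-hard. arXiv:1809.01077, 2018.
\bibitem[Huang et~al.(2024)]{HST} W.~Huang, P.~Strack and O.~Tamuz. Learning in repeated interactions on networks. \emph{Econometrica}, 92(1):1--27, 2024.
\bibitem[Kanoria and Montanari(2011)]{KM} Y.~Kanoria and A.~Montanari. Subexponential convergence for information aggregation on regular trees. arXiv:1104.2939, 2011.
\bibitem[Kanoria and Tamuz(2011)]{KT} Y.~Kanoria and O.~Tamuz. Efficient Bayesian social learning on trees. arXiv:1102.1398, 2011.
\bibitem[Liu(2026)]{Liu} S.~L.~Liu. Faster than autarky. arXiv:2612.00118, 2026.
\bibitem[Mossel et~al.(2020)]{MMST} E.~Mossel, M.~Mueller-Frank, A.~Sly and O.~Tamuz. Social learning equilibria. \emph{Econometrica}, 88(3):1235--1267, 2020.
\bibitem[Mossel et~al.(2011)]{MST11} E.~Mossel, A.~Sly and O.~Tamuz. From agreement to asymptotic learning. arXiv:1105.4765, 2011.
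\bibitem[Mossel et~al.(2014)]{MST14} E.~Mossel, A.~Sly and O.~Tamuz. Asymptotic learning on Bayesian social networks. \emph{Probability Theory and Related Fields}, 158:127--157, 2014. Theorem numbers refer to arXiv:1207.5893.
\bibitem[Mossel et~al.(2015)]{MST15} E.~Mossel, A.~Sly and O.~Tamuz. Strategic learning and the topology of social networks. \emph{Econometrica}, 83(5):1755--1794, 2015.
\bibitem[Mossel and Tamuz(2010)]{MT} E.~Mossel and O.~Tamuz. Making consensus tractable. arXiv:1007.0959, 2010.
\bibitem[Rospuskova(2026)]{Ros} O.~Rospuskova. Learning faster by watching others. arXiv:2612.04712, 2026.
\end{thebibliography}

\appendix

\section{Imitation, Relabeling and Scripts}

\begin{proof}[Proof of Lemma~\ref{lem:acc}]
Let $e^i_t=\PP_\good[a^i_t=\bad]+\PP_\bad[a^i_t=\good]$. Since the prior is uniform, $a^i_t$ minimizes this sum among all guesses based on $i$'s information in period $t$. In particular, $e^i_{t+1}\le e^j_t$ whenever $j$ is a neighbor of $i$.

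First-period actions are conditionally independent. Under any tie-breaking rule they satisfy $\PP_\good[a^j_1=\good]-\PP_\bad[a^j_1=\good]=\gamma$. In period $2$, agent $h$ can count how many of $d$ of her neighbors took action $\good$, and compare the count with the midpoint of its two conditional means. By Hoeffding's inequality this guess errs with probability at most $\e^{-\gamma^2d/2}$ in each state. So $e^h_2\le2\e^{-\kappa d}$, and hence $e^i_{t_0}\le2\e^{-\kappa d}$ for $t_0=2+\dist(h,i)$.

Take $\theta=\good$; the other case is the same. For $t>t_0$, let $B_t$ be the event that $i$ takes action $\good$ in periods $t_0,\ldots,t-1$ and action $\bad$ in period $t$. In period $t$ she knows whether $B_t$ has occurred, and on it she finds $\bad$ optimal. Therefore $\PP_\good[B_t]\le\PP_\bad[B_t]$. The events $B_t$ are disjoint subsets of $\{a^i_{t_0}=\good\}$, so
\[
\PP_\good[a^i_t=\bad\text{ for some }t\ge t_0]\le\PP_\good[a^i_{t_0}=\bad]+\sum_{t>t_0}\PP_\bad[B_t]\le e^i_{t_0}.\qedhere
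\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:change}]
Since $x\ge x_n$, the event $|\ell|\le x$ has probability at least $1-x/n\ge1/2$ in both states. Hence
\[
\frac{\mathrm d\QQ_y}{\mathrm d\PP_\theta}\le(1-x/n)^{-n}\e^{Z}\le\e^{2x+Z}.
\]
Splitting $F$ according to whether $Z\le z$ gives \eqref{eq:change}.

Conditioning on $|\ell|\le x$ does not raise the mean of $|\ell|$, so each $|\ell^i|$ has mean at most $M$ under $\QQ_y$. Because $\e^u\le1+2u$ on $[0,1]$, the mean of $\e^{|\ell^i|/x}$ is at most $\e^{2M/x}$. By independence, the mean of $\e^{Z/x}$ is at most $\e^{2M|D|/x}$. Markov's inequality gives \eqref{eq:tail}.

Markov's inequality also gives $\QQ_y[Z>4M|D|]\le1/4$. Taking $z=4M|D|$ in \eqref{eq:change} yields \eqref{eq:back}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:script}]
Suppose $a^j_\tau=\tilde a^j_\tau$ for all $j$ and all $\tau<t$, as holds vacuously for $t=1$. Then $a^i_t=\hat a^i_t$ for all $i$. At unscripted pairs this equals $\tilde a^i_t$. At scripted pairs it equals $\tilde a^i_t$ exactly when the intended action is the prescribed one. By induction, the first period in which play departs from the script is the first period in which some intended action differs from the prescribed one, and $a=\tilde a$ in all earlier periods. This proves (1).

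For (2), expand the definition of $\hat a^i_t$. It involves $s^i$ and the values $\tilde a^j_\tau$ with $j\sim i$ and $\tau<t$. A scripted value is the constant $\pi(j,\tau)$. An unscripted value equals $\hat a^j_\tau$, which we expand in the same way. Each pair reached in this expansion is the first pair of a route to $(i,t)$.
\end{proof}

\section{One Hub}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Implied constants may depend on $\delta$. Set
\[
x=\max\{x_n,n^\delta\},\qquad q=\lceil8/\delta\rceil,\qquad J=\lceil4/\delta\rceil,
\]
\[
B=\lceil n^{1/q}\rceil,\qquad L=3^{q-1}+1,\qquad d=\lceil(J+3)x/\kappa\rceil .
\]
By \eqref{eq:xn}, for large $n$ we have $x\le n/2$ and $d<n$.

\emph{The tree.} Consider the rooted tree of depth $L$ in which a vertex at depth $r<L$ has $B$ children if $r\in\{1,3,\ldots,3^{q-1}\}$, and one child otherwise. It has more than $B^q\ge n$ vertices. Keep a connected part that contains the root and has $n-d$ vertices, and call it the \emph{skeleton}. Attach $d$ further leaves to the root, and call them informants.

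The script prescribes $\good$ to agent $i$ in every period $t\ge2+\depth(i)$. Let $F_v$ be the event that $\hat a^v_t\ne\good$ for some $t\ge2+\depth(v)$. By Lemma~\ref{lem:script}(1), the event $F$ that play ever departs from the script equals $\bigcup_vF_v$. By Lemma~\ref{lem:acc} applied to the root,
\begin{equation}\label{eq:PF}
\PP_\good[F]\le2n\e^{-\kappa d}.
\end{equation}

\emph{Few signals matter.} Take a route to $(v,t)$ whose first pair is unscripted. Let $u$ be its first agent and $w$ its next-to-last agent. Let $c$ be the last common ancestor of $u$ and $w$, where a vertex counts as its own ancestor. On its way from $u$ to $w$ the route visits $c$, in a period that is at least $1+\dist(u,c)$. That pair is unscripted, so its period is at most $1+\depth(c)$. Hence $\depth(u)\le2\depth(c)$.

Since $w$ is a neighbor of $v$, the vertex $c$ is an ancestor or a child of $v$. If $u$ is in the skeleton then so is $c$, which leaves at most $L+1+B$ choices for $c$. The interval $[\depth(c),2\depth(c)]$ contains at most one power of $3$. So $c$ has at most $B(L+1)$ descendants in the skeleton at these depths.

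By Lemma~\ref{lem:script}(2), the event $F_v$ therefore depends only on the signals of the informants and of a set $U(v)$ of skeleton agents, where
\[
|U(v)|\le m:=B(L+1)(B+L+1)=O(n^{\delta/4}).
\]

\emph{Relabeling.} Let $y$ label the informants $\good$ and the skeleton $\bad$. Let $y'$ label $U(v)$ with $\bad$ and everybody else with $\good$. Then $\QQ_y[F_v]=\QQ_{y'}[F_v]\le\QQ_{y'}[F]$.

We apply \eqref{eq:change} to $y'$ with $\theta=\good$, so that $D=U(v)$, and with $z=Jx$. Each term of $Z$ is at most $x$, and the terms that are at most $x/m$ sum to at most $x$. So $Z>Jx$ requires at least $J$ terms larger than $x/m$. Each term is that large with probability at most $Mm/x$, independently of the others. Thus
\[
\QQ_{y'}[Z>Jx]\le(Mm^2/x)^J=O(n^{-\delta J/2})=O(n^{-2}).
\]
With \eqref{eq:PF} and the choice of $d$, this gives
\[
\QQ_y[F_v]\le2n\e^{(J+2)x-\kappa d}+O(n^{-2})\le2n\e^{-n^\delta}+O(n^{-2}),
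\]
uniformly in $v$. Summing over $v$, we get $\QQ_y[F]\le1/2$ for large $n$.

Outside $F$, all agents take action $\good$ from period $T_\delta:=L+2$ on. The labeling $y$ differs from $\bad$ at $d$ agents. By \eqref{eq:back}, the complement of $F$ has $\PP_\bad$-probability at least $\frac14\e^{-2x-4Md}$. Since $d=O(x)$ and $\PP[\Theta=\bad]=1/2$, the theorem follows.
\end{proof}

\section{A Hierarchy of Hubs}

We use the notation of \S\ref{sec:hier}. A hub counts as its own ancestor.

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
Among the integers $1,\ldots,2^j-1$, exactly $2^{j-1-r}$ have $2^r$ as their largest power-of-two divisor, for $0\le r<j$. Also
\begin{equation}\label{eq:sum}
\sum_{r=0}^{j-1}2^{j-1-r}3^r=3^j-2^j .
\end{equation}
Taking $j=k$ shows that every hub is within distance $3^k-2^k$ of the root. So every agent is within distance $3^k=T-2$.

Let $c$ be a non-root hub of rank $j$. The hubs strictly between $c^+$ and $c$ have the same ranks as generations $1,\ldots,2^j-1$. These ranks are below $j$, and by \eqref{eq:sum},
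\begin{equation}\label{eq:race}
\dist(c^+,\text{parent hub of }c)=3^j-2^j<3^j=\dist(c,\text{parent hub of }c).
\end{equation}

The set $H(v,t)$ contains $v=\lead(v,2)$ and $\lead(v,t)$. It lies in the union of at most four chains, and each chain has at most one hub of each rank. For $t=\infty$ the last assertion holds because the root is the only hub of rank $k$. So let $t$ be finite, and write $h=\lead(v,t)$.

We first claim that any ancestor hub $h'\ne h$ of $v$ with $\dist(h',v)\le t-2$ has lower rank than $h$. If $h'$ is in the chain of $v$, this is the definition of $h$. Otherwise $h'$ lies strictly between $c$ and $c^+$ for some $c$ in that chain. Then $h'$ has lower rank than $c$. And $c$ is closer to $v$ than $h'$ is, so its rank is at most that of $h$. This proves the claim.

Now let $h'=\lead(w,\tau)$ belong to $H(v,t)$. Then
\[
\dist(h',v)\le\tau-2+\dist(w,v)\le t-2 .
\]
If $h'$ is an ancestor of $v$, the claim applies. Otherwise $h'$ is a child hub $c$ of $v$. By \eqref{eq:race}, its superior $c^+$ is an ancestor of $v$ that is closer to $v$ than $c$ is. By the claim, the rank of $c^+$ is at most that of $h$. The rank of $c$ is lower still.
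\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:follow}]
For $t\in\{1,2,\ldots\}\cup\{\infty\}$, let $f_t$ be the maximum, over admissible $y$, of the $\QQ_y$-probability that play departs from $\pi_y$ in some period up to $t$. Nothing is scripted in period $1$, so $f_1=0$. We must show that $f_\infty\le1/2$.

For a hub $v$, let $U(v)$ consist of $v$, its informants, and the paths from $v$ to the other hubs of $N(v)$, including their endpoints. Apart from the informants, it has at most $3\cdot3^{k-1}+1\le T$ agents. The \emph{cell} of $v$ consists of $v$, its informants, and the interior of the path to its parent hub. The cells partition $V$.

Hubs are scripted from period $2$ on, so no route has a hub at an interior pair. Consequently, every route that ends in the cell of $v$ starts in $U(v)$.

\medskip
\emph{Step 1: Relabeling.} Fix an admissible $y$, a hub $v$, and $t\in\{2,\ldots,T-1\}\cup\{\infty\}$. Let $h=\lead(v,t)$, let $j$ be its rank, and let $\theta=y[h]$. Define $y'$ to equal $y$ on $U(v)$ and on the informants of the hubs in $H(v,t)$, and to equal $\theta$ everywhere else. Then $y'$ is admissible, and $y'[h']=y[h']$ for all $h'\in H(v,t)$.

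Let $D=\{i:y'_i\ne\theta\}$. The only informants in $U(v)$ are those of $v$, and $v\in H(v,t)$. The informants of $h$ are not in $D$. So Lemma~\ref{lem:geom} gives
\[
|D|\le T+4\sum_{r<j}d_r\le T+8d_j/\rho ,
\]
and hence $2M|D|\le2MT+\kappa d_j/2$. Since $x\ge1$ and $R\ge\max\{T,\log2n\}$, we also have
\[
\kappa d_j/2\ge(2M+5)Rx\ge2MT+(R+2)x+\log2n+R .
\]
Now apply \eqref{eq:change} with $z=2M|D|+Rx$, and use \eqref{eq:tail}. For every event $F$ determined by the signals,
\begin{equation}\label{eq:key}
\PP_\theta[F]\le2n\e^{-\kappa d_j}\quad\Longrightarrow\quad\QQ_{y'}[F]\le2\e^{-R}.
\end{equation}

\medskip
\emph{Step 2: Periods before $T$.} Let $2\le t<T$, and take $y$, $v$, $h$, $\theta$ and $y'$ as in Step~1. Let $E$ be the event that $\hat a^v_t\ne\theta$ under the script $\pi_y$.

Consider a route to $(v,t)$ whose first pair $(w,\tau)$ is scripted. Since $\tau<T$, the agent $w$ is a hub, and so $w\in N(v)$. Each step of the route takes at least one period, so $\tau+\dist(v,w)\le t$. The action prescribed at $(w,\tau)$ is therefore $y[h']$ for some $h'\in H(v,t)$, and it is the same under $\pi_{y'}$.

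By Lemma~\ref{lem:script}(2), the event $E$ is unchanged if $\pi_y$ is replaced by $\pi_{y'}$, and it depends only on the signals in $U(v)$. As $y$ and $y'$ agree on $U(v)$, we get $\QQ_y[E]=\QQ_{y'}[E]$.

If play follows $\pi_{y'}$ before period $t$, then $E$ occurs exactly when $a^v_t\ne\theta$, by Lemma~\ref{lem:script}(1). Since $t\ge2+\dist(h,v)$, Lemma~\ref{lem:acc} gives $\PP_\theta[a^v_t\ne\theta]\le2\e^{-\kappa d_j}$. By \eqref{eq:key},
\[
\QQ_y[E]=\QQ_{y'}[E]\le f_{t-1}+\QQ_{y'}[a^v_t\ne\theta]\le f_{t-1}+2\e^{-R}.
\]
A first departure from $\pi_y$ in period $t$ requires $E$ to occur for one of at most $n$ hubs. Therefore $f_t\le f_{t-1}+n(f_{t-1}+2\e^{-R})$. By induction,
\begin{equation}\label{eq:fT}
f_{T-1}+2\e^{-R}\le2(n+1)^{T-2}\e^{-R}.
\end{equation}

\medskip
\emph{Step 3: All later periods.} Use Step~1 with $t=\infty$, so that $h$ is the root, $j=k$ and $\theta=y[\mathrm{root}]$. By Lemma~\ref{lem:geom}, both $\pi_y$ and $\pi_{y'}$ prescribe $\theta$ to every agent from period $T$ on. Let $E$ now be the event that, under $\pi_y$, we have $\hat a^i_\tau\ne\theta$ for some $i$ in the cell of $v$ and some $\tau\ge T$.

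Every action prescribed to an agent in $U(v)$ equals $y[h']$ for some $h'\in H(v,\infty)$. As in Step~2, the event $E$ is unchanged when $\pi_y$ is replaced by $\pi_{y'}$, and $\QQ_y[E]=\QQ_{y'}[E]$.

Let $F$ be the event that some agent's actual action differs from $\theta$ in some period $\tau\ge T$. Lemma~\ref{lem:acc}, applied to the root, gives $\PP_\theta[F]\le2n\e^{-\kappa d_k}$. If play follows $\pi_{y'}$ before period $T$ and $F$ does not occur, then play follows $\pi_{y'}$ forever. In that case $E$ does not occur, by Lemma~\ref{lem:script}(1). By \eqref{eq:key},
\[
\QQ_y[E]\le f_{T-1}+\QQ_{y'}[F]\le f_{T-1}+2\e^{-R}.
\]
A first departure from $\pi_y$ in a period $\tau\ge T$ requires $E$ to occur for one of at most $n$ cells. Using \eqref{eq:fT} and $\e^{-R}=(n+1)^{-T}$, we conclude that
\[
f_\infty\le(n+1)(f_{T-1}+2\e^{-R})\le\frac{2}{n+1}\le\frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
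Let $y$ label the root's informants $\good$ and everybody else $\bad$. This labeling is admissible, and $\pi_y$ prescribes $\good$ to all agents from period $T$ on. It differs from $\bad$ at no more than $2d_k$ agents. By Lemma~\ref{lem:follow} and \eqref{eq:back},
\[
\PP\big[a^i_t\ne\Theta\text{ for all $i$ and all }t\ge T\big]\ge\tfrac12\cdot\tfrac14\,\e^{-2x_n-8Md_k}.
\]
No agent has more than $2d_k+3$ neighbors. By \eqref{eq:dk}, for large $n$ we have $T\le(\log n)^2$, and the theorem holds with $C=2+\log_2(3\rho)$.
\end{proof}

\section{The Guarantee on All Networks}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $x_n<2$ the claimed bound is negative, so assume $x_n\ge2$ and let $x=x_n/2$. Put $p_\good=\PP_\good[\ell>x]$ and $p_\bad=\PP_\bad[\ell<-x]$. By the definition of $\ell$,
\[
\PP_\good[\ell<-x]\le\e^{-x}p_\bad,\qquad\PP_\bad[\ell>x]\le\e^{-x}p_\good .
\]
Since $1\le x<x_n$, the minimality of $x_n$ gives
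\[
x<n\max_\theta\PP_\theta[|\ell|>x]\le n(p_\good+p_\bad).
\]
As signals are balanced, $np_\theta\ge\beta x/2$ for both $\theta$.

Fix a network and tie-breaking rules. Let $A$ be the common set from Fact~\ref{fact:mst}, and let $W=\{\good\in A\}$. In state $\bad$, an agent who errs infinitely often has $\good\in A$. So it suffices to bound $\PP_\bad[W]$.

Up to a null set, the event $W\cap\{\ell^i<-x\}$ is determined by agent $i$'s limit information. On this event her limit belief in $\good$ is at least $1/2$. Hence
\[
\PP_\bad[W,\ \ell^i<-x]\le\PP_\good[W,\ \ell^i<-x]\le\e^{-x}p_\bad .
\]
Let $Y$ be the number of agents with $\ell^i<-x$. Summing over $i$ gives $\EE_\bad[Y\mathbf 1_W]\le\e^{-x}np_\bad$, so
\[
\PP_\bad[W,\ Y\ge np_\bad/2]\le2\e^{-x}.
\]
In state $\bad$ the variable $Y$ is binomial, and the Chernoff bound gives $\PP_\bad[Y<np_\bad/2]\le\e^{-np_\bad/8}$. Altogether,
\[
\PP_\bad[W]\le2\e^{-x}+\e^{-\beta x/16}\le3\e^{-\beta x_n/32}.
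\]
The same argument applies in state $\good$, so $\varepsilon_n\le3\e^{-\beta x_n/32}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first display combines Theorems~\ref{thm:hier} and~\ref{thm:upper}. If $\ell$ is bounded then so is $x_n$, and (1) follows from Theorem~\ref{thm:hier}.

For normal signals, $\ell$ is normal with a common variance and opposite means in the two states. Beliefs are then non-atomic, signals are balanced, and $x_n=\Theta(\sqrt{\log n})$. This gives (2).

In case (3) signals are balanced and $\max_\theta\PP_\theta[|\ell|>x]$ is of order $x^{-\alpha}$, so $x_n=\Theta(n^{1/(1+\alpha)})$. Apply Theorem~\ref{thm:upper}, and Theorem~\ref{thm:one} with $\delta=1/(1+\alpha)$.
\end{proof}

\end{document}
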